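# A short proof of He's description of the nonnegative part of the De Concini–Procesi compactification

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of He's description of the closure of $G_{>0}$ in the De Concini–Procesi compactification of an adjoint group $G$, and of the resulting cell decomposition. The argument uses the big cell of the compactification, the Bruhat decomposition and the Marsh–Rietsch parametrization. It treats all Dynkin types at once.

## 0. Introduction

Let $G$ be a split adjoint semisimple group over $\mathbf R$, and let $\bar G=\bigsqcup_{J\subset I}Z_J$ be its De Concini–Procesi compactification [DP]. Lusztig asked for a description of the closure $\overline{G_{>0}}$ of the totally positive part of $G$ in $\bar G$. He [H, 3.14] found one: $Z_J\cap\overline{G_{>0}}$ is parametrized by two Marsh–Rietsch elements, both indexed by pairs of minimal coset representatives, and a nonnegative element of a Levi subgroup. The cell decomposition conjectured by Lusztig follows [H, 3.16]. We reprove both results (see 3.3 and 3.5).

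The proof in [H] has two long steps. The first is a positivity criterion, proved with canonical bases in the simply laced case and transferred to the other types by folding [H, 2.7–2.9]. The second determines certain subsets of unipotent groups by several inductions along reduced expressions [H, 3.3, 3.7–3.13]. Building on [H], He and Xie [HX] have shown that the cells form a regular CW complex, and Evens and Karp [EK] have shown by another method that $\overline{G_{>0}}$ is a ball.

We replace the two steps by three observations. First, $\overline{G_{>0}}$ is visibly a product inside the big cell of $\bar G$, and any point can be moved into that cell by totally positive elements close to $1$ (see 2.1). Second, minimal coset representatives occur because they index the *generic* flag in a fibre of $G/B^+\to G/P_J$ (see 3.1). Third, the Gauss decomposition that has to be computed comes from multiplying an element of $U^-T_{>0}\dot v^{-1}U^-$ by an element of $U^-\dot v$ (see 3.2).

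Some ideas are borrowed. Translation by $U^+_{v^{-1},>0}$ comes from [R] and [H, 3.5]. The big cell is used, for its torus coordinate, at the end of the proof of [H, 2.7]. Marsh–Rietsch factorizations are used to study the fibres of $G/B^+\to G/P_J$ in [BH, §5]. The passage from the theorem to the cell decomposition follows [H, 3.16]. No result of [H] is assumed. The facts about positivity that we quote for the theorem, listed in 1.2 and 1.3, concern only groups and flag varieties, and [H] relies on them too.

## 1. Preliminaries

**1.1.** Varieties are identified with their sets of real points. Topological terms refer to the usual topology unless we say "Zariski". Fix a pinning $(T,B^+,B^-,x_i,y_i;i\in I)$ of $G$, with unipotent radicals $U^\pm$, simple roots $\alpha_i$ and simple coroots $\alpha_i^\vee$. Let $\psi$ be the anti-automorphism of $G$ which fixes $T$ pointwise and exchanges $x_i(a)$ and $y_i(a)$.

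Let $W$ be the Weyl group, with length function $\ell$ and longest element $w_0$. Put $\dot s_i=x_i(-1)y_i(1)x_i(-1)$, and define $\dot w$ by multiplying these elements along a reduced expression of $w$. The symbol $\dot w^{-1}$ means $(\dot w)^{-1}$.

Fix $J\subset I$. Let $W_J$ be the corresponding subgroup of $W$, $w_0^J$ its longest element, and $W^J$ the set of minimal representatives of $W/W_J$. Let $P_J\supset B^+$ be the standard parabolic subgroup and $Q_J=\psi(P_J)$. Their unipotent radicals are $U_{P_J}$ and $U_{Q_J}$. The Levi subgroup $L=P_J\cap Q_J$ has centre $Z(L)=\{t\in T\mid\alpha_j(t)=1\text{ for }j\in J\}$, and we put $L_{\rm ad}=L/Z(L)$.

Put $U_J^\pm=U^\pm\cap L$. We write $u\mapsto u_J$ for the homomorphisms $U^\pm\to U_J^\pm$ given by the Levi decompositions. They fix $x_i(a),y_i(a)$ for $i\in J$ and send them to $1$ for $i\notin J$.

We need two standard properties of the Bruhat decomposition.

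(a) The projection $G/B^+\to G/P_J$ maps $\bigsqcup_{w\in W^J}B^+\dot wB^+/B^+$ bijectively onto $G/P_J$, and maps each of these cells isomorphically onto its image.

(b) If $n,n'\in N(T)$ represent $x,x'\in W$ and $\ell(xx')=\ell(x)+\ell(x')$, then $nU^-n'\subset U^-nn'U^-$.

**1.2.** For a reduced expression $w=s_{i_1}\cdots s_{i_r}$, put
$$U^-_{w,>0}=\{y_{i_1}(a_1)\cdots y_{i_r}(a_r)\mid a_1,\dots,a_r>0\},$$
and define $U^+_{w,>0}$ in the same way with $x_i$ in place of $y_i$. These sets depend only on $w$. Put $U^\pm_{>0}=U^\pm_{w_0,>0}$ and $U^\pm_{\ge0}=\bigcup_{w}U^\pm_{w,>0}$. Let $T_{>0}=\{t\in T\mid\alpha_i(t)>0\text{ for all }i\}$, and put
$$G_{>0}=U^-_{>0}T_{>0}U^+_{>0},\qquad G_{\ge0}=U^-_{\ge0}T_{>0}U^+_{\ge0}.$$
We quote the following from [L, §§2, 4].

(a) $U^\pm_{\ge0}$ is a monoid, and it is the closure of $U^\pm_{>0}$ in $U^\pm$.

(b) $G_{\ge0}$ is a monoid, and it is the closure in $G$ of the open set $G_{>0}$.

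The same definitions and facts apply to $L$ and $L_{\rm ad}$. Thus $L_{\ge0}=U^-_{J,\ge0}T_{>0}U^+_{J,\ge0}$, and its image $(L_{\rm ad})_{\ge0}$ is closed in $L_{\rm ad}$.

A nonempty Zariski open subset of $G$ is dense, and $1$ lies in the closure of the open set $G_{>0}$. This gives the following.

(c) Every nonempty Zariski open subset of $G$ contains elements of $G_{>0}$ arbitrarily close to $1$. The same holds for $G\times G$ and $G_{>0}\times G_{>0}$.

**1.3.** Let $\mathcal B_{\ge0}$ be the closure of $U^-_{>0}B^+/B^+$ in $G/B^+$. It is also the closure of $G_{\ge0}B^+/B^+$, so it is stable under $G_{\ge0}$. Put
$$\mathcal R_{v,w}=(B^-\dot vB^+\cap B^+\dot wB^+)/B^+,\qquad \mathcal R_{v,w,>0}=\mathcal R_{v,w}\cap\mathcal B_{\ge0}.$$
The set $\mathcal R_{v,w}$ is nonempty exactly when $v\le w$.

Choose a reduced expression $w=s_{i_1}\cdots s_{i_r}$. For $v\in W$, define
$$v_{(r)}=v,\qquad v_{(j-1)}=\min\{v_{(j)},\,v_{(j)}s_{i_j}\}.$$
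Then $v_{(0)}=1$ if and only if $v\le w$, and in that case this sequence is the *positive subexpression* for $v$ [MR, 3.5]. For $v\le w$, let $G_{v,w,>0}$ be the set of products $g_1\cdots g_r$ in which $g_j=\dot s_{i_j}$ if $v_{(j-1)}<v_{(j)}$, and $g_j=y_{i_j}(a_j)$ with $a_j>0$ otherwise. In particular $G_{1,w,>0}=U^-_{w,>0}$. The reduced expression is omitted from the notation, and everything below holds for any choice of it. Marsh and Rietsch proved the following [MR, 5.2, 11.3].

(a) We have $G_{v,w,>0}\subset U^-\dot v\cap B^+\dot wB^+$. The parameters $a_j$ and the map $g\mapsto gB^+$ give semi-algebraic homeomorphisms
$$\mathbf R_{>0}^{\ell(w)-\ell(v)}\cong G_{v,w,>0}\cong\mathcal R_{v,w,>0}.$$

**1.4.** The variety $\bar G$ is the Zariski closure of $G$ in $P(\operatorname{End}V)$, where $V$ is an irreducible representation with regular highest weight. We write $gzg'$ for $(g,g'^{-1})\cdot z$. Its structure is as follows ([DP]; see also [BK, 6.1]).

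(a) The inverse of the isomorphism $T\to(\mathbf R^*)^I$, $t\mapsto(\alpha_i(t)^{-1})_{i\in I}$, extends to a map $\tau:\mathbf R^I\to\bar G$. The map $(u,c,u')\mapsto u\tau(c)u'$ identifies $U^-\times\mathbf R^I\times U^+$ with a Zariski open subset $\Omega$ of $\bar G$, the *big cell*.

(b) Let $z_J$ be the image under $\tau$ of the indicator vector of $J$. The $G\times G$-orbits in $\bar G$ are the sets $Z_J=Gz_JG$, and $Z_J\cap\Omega=U^-Tz_JU^+$. We have
$$Z(L)U_{P_J}z_J=\{z_J\}=z_JU_{Q_J},\qquad lz_J=z_Jl\quad(l\in L).$$
The map $kz_Jk'\mapsto(kP_J,Q_Jk')$ makes $Z_J$ a fibre bundle over $G/P_J\times Q_J\backslash G$ with fibre $Lz_J\cong L_{\rm ad}$. In particular, $(n,l,n')\mapsto nlz_Jn'$ identifies $U_{Q_J}\times L_{\rm ad}\times U_{P_J}$ with an open subset $\Omega_J$ of $Z_J$, which contains $Z_J\cap\Omega$.

Taking adjoints with respect to the contravariant form on $V$ extends $\psi$ to an involution of $\bar G$. It fixes the closure of $T$ pointwise, so $\psi(kz_Jk')=\psi(k')z_J\psi(k)$.

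Define $p:Z_J\to G/P_J$ by $p(kz_Jk')=kP_J$. By (b), we have the following.

(c) If $p(z)=gP_J$ and $p(\psi(z))=g'P_J$, then $z=glz_J\psi(g')$ for some $l\in L$, which is unique modulo $Z(L)$.

In the notation of [H], this point is the triple $({}^gP_J,\ {}^{\psi(g')^{-1}}Q_J,\ gH_{P_J}lU_{Q_J}\psi(g'))$, where ${}^gH=gHg^{-1}$ and $H_{P_J}=Z(L)U_{P_J}$.

**1.5.** Put $Z_{J,\ge0}=Z_J\cap\overline{G_{>0}}$. This set is closed in $Z_J$ and contains $z_J$. Since $\overline{G_{>0}}$ is also the closure of $G_{\ge0}$, the set $Z_{J,\ge0}$ is stable under $\psi$ and under left and right multiplication by $G_{\ge0}$.

## 2. Positivity in the big cell

**Lemma 2.1.** (a) *Let $u\in U^-$, $t\in T$ and $u'\in U^+$. Then $utz_Ju'\in Z_{J,\ge0}$ if and only if $u\in U^-_{\ge0}$, $t\in T_{>0}Z(L)$ and $u'\in U^+_{\ge0}$.*

(b) *$Z_{J,\ge0}\cap\Omega$ is dense in $Z_{J,\ge0}$.*

*Proof.* (a) In the coordinates of 1.4(a), $G_{>0}$ is $U^-_{>0}\times\mathbf R^I_{>0}\times U^+_{>0}$. Its closure in $\Omega$ is therefore $U^-_{\ge0}\times\mathbf R^I_{\ge0}\times U^+_{\ge0}$. The coordinates of $tz_J$ in $\mathbf R^I$ are $\alpha_j(t)^{-1}$ for $j\in J$, and $0$ elsewhere. They are nonnegative exactly when $t\in T_{>0}Z(L)$.

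(b) Let $z\in Z_{J,\ge0}$. The pairs $(h,h')$ with $hzh'\in\Omega$ form a nonempty Zariski open subset of $G\times G$. By 1.2(c), it contains pairs in $G_{>0}\times G_{>0}$ tending to $(1,1)$. The corresponding points $hzh'$ lie in $Z_{J,\ge0}\cap\Omega$ and tend to $z$. $\square$

**Lemma 2.2.** *If $k\in G$, $n\in U^+$ and $kz_Jn\in Z_{J,\ge0}$, then $kB^+\in\mathcal B_{\ge0}$.*

*Proof.* By 1.2(c), there are $h\in G_{>0}$ arbitrarily close to $1$ such that $hk=utu'$ with $u\in U^-$, $t\in T$, $u'\in U^+$. The point $hkz_Jn=utz_Ju'_Jn$ lies in $Z_{J,\ge0}$, so $u\in U^-_{\ge0}$ by 2.1(a). Hence $hkB^+=uB^+\in\mathcal B_{\ge0}$. Now let $h\to1$. $\square$

The next lemma is the case $v=v'=1$ of the main theorem.

**Lemma 2.3.** *Let $w,w'\in W^J$, $a\in U^-_{w,>0}$, $a'\in U^-_{w',>0}$ and $l\in L$. Then $z=alz_J\psi(a')$ lies in $Z_{J,\ge0}$ if and only if $l\in L_{\ge0}Z(L)$.*

*Proof.* If $l\in L_{\ge0}Z(L)$, then $z\in G_{\ge0}z_JG_{\ge0}\subset Z_{J,\ge0}$.

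Conversely, suppose that $z\in Z_{J,\ge0}$. We first show that $z\in\Omega$. The projection $\pi:\Omega_J\to L_{\rm ad}$ of 1.4(b) sends $umz_Ju'$ to the class of $u_Jmu'_J$, for $u\in U^-$, $m\in L$, $u'\in U^+$. By 2.1(a), it maps $Z_{J,\ge0}\cap\Omega$ into the closed set $(L_{\rm ad})_{\ge0}$. Since $z\in\Omega_J$, 2.1(b) and continuity give $\pi(z)\in(L_{\rm ad})_{\ge0}$. In particular $a_Jl\psi(a')_J\in U_J^-TU_J^+$. Thus $l=bt\psi(b')$ with $b,b'\in U_J^-$ and $t\in T$, and
$$z=(ab)\,t\,z_J\,\psi(a'b').$$

By 2.1(a), we have $t\in T_{>0}Z(L)$ and $ab,\,a'b'\in U^-_{\ge0}$. Since $W=W^JW_J$ with lengths adding, we can write $ab=a_1b_1$ with $a_1\in U^-_{w_1,>0}$, $w_1\in W^J$ and $b_1\in U^-_{J,\ge0}$. Now $aP_J=a_1P_J$, while $a\in B^+\dot wB^+$ and $a_1\in B^+\dot w_1B^+$. By 1.1(a), $aB^+=a_1B^+$. Hence $a=a_1$ and $b=b_1\in U^-_{J,\ge0}$. In the same way $b'\in U^-_{J,\ge0}$, and therefore $l\in L_{\ge0}Z(L)$. $\square$

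## 3. The description of $Z_{J,\ge0}$ and its cells

**Proposition 3.1.** *If $z\in Z_{J,\ge0}$, then $p(z)=gP_J$ for some $g\in G_{v,w,>0}$, where $v\le w$ and both $v$ and $w$ lie in $W^J$.*

*Proof.* Write $z=kz_Jk'$, and define $v,w\in W^J$ by
$$kP_J\subset B^-\dot vP_J\cap B^+\dot wP_J.$$
The set $B^-\dot vB^+$ is Zariski open in $B^-\dot vP_J$, and it meets every coset of $P_J$ there, because $B^-$ permutes these cosets transitively. The same is true of $B^+\dot w\dot w_0^JB^+$ in $B^+\dot wP_J$. As $P_J$ is irreducible,
$$O=\{q\in P_J\mid kqB^+\in\mathcal R_{v,ww_0^J}\}$$
is a nonempty Zariski open subset of $P_J$.

Then $U_{Q_J}O$ is a nonempty Zariski open subset of $G$. By 1.2(c), it contains $k'h$ for some $h\in G_{>0}$. Write $k'h=nmn'$ with $n\in U_{Q_J}$, $m\in L$, $n'\in U_{P_J}$ and $mn'\in O$. We have $kmz_Jn'=zh\in Z_{J,\ge0}$, so 2.2 gives
$$kmB^+\in\mathcal R_{v,ww_0^J,>0}.$$

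Apply 1.3(a), using the reduced expression of $ww_0^J$ obtained by appending one for $w_0^J$ to the chosen one for $w$. Since $vs_j>v$ for all $j\in J$, the recursion of 1.3 stays at $v$ throughout the appended part. Hence $v\le w$ and
$$G_{v,ww_0^J,>0}=G_{v,w,>0}\,U^-_{w_0^J,>0}.$$
The last factor lies in $P_J$. So $kP_J=kmP_J=gP_J$ for some $g\in G_{v,w,>0}$. $\square$

**Lemma 3.2.** *Let $v\in W^J$ and $v\le w$. Then*
$$U^+_{v^{-1},>0}\,G_{v,w,>0}\subset U^-_{w,>0}\,T_{>0}\,U_{P_J}.$$

*Proof.* Let $u\in U^+_{v^{-1},>0}$ and $g\in G_{v,w,>0}$. A computation in $SL_2$ shows that
$$x_i(c)=y_i(c^{-1})\,\alpha_i^\vee(c)\,\dot s_i^{-1}\,y_i(c^{-1})\qquad(c>0).$$
Applying this to each factor of $u$ and using 1.1(b), we get $u\in U^-T_{>0}\dot v^{-1}U^-$. Since $g\in U^-\dot v$,
$$ug\in U^-T_{>0}\,\dot v^{-1}U^-\dot v=U^-T_{>0}\,(U^+\cap\dot v^{-1}U^-\dot v).$$
The group in parentheses is generated by the root subgroups of the roots $\alpha>0$ with $v\alpha<0$. As $v\in W^J$, none of these is a root of $L$. Thus $ug=atn$ with $a\in U^-$, $t\in T_{>0}$ and $n\in U_{P_J}$.

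Finally, $aB^+=ugB^+$ lies in $\mathcal B_{\ge0}$ and in $B^+\dot wB^+/B^+$, since both sets contain $gB^+$ and are stable under $u$. So $aB^+\in\mathcal R_{1,w,>0}$, and $a\in U^-_{w,>0}$ by 1.3(a). $\square$

For $w\in W^J$ and $v\in W$ with $v\le w$, let $\mathcal P^J_{v,w}$ be the image of $\mathcal R_{v,w}$ in $G/P_J$. By 1.1(a), these sets partition $G/P_J$. Hence $Z_J$ is partitioned by the sets
$$Z_J^{v,w,v',w'}=\{z\in Z_J\mid p(z)\in\mathcal P^J_{v,w},\ p(\psi(z))\in\mathcal P^J_{v',w'}\}.$$
Put $Z_{J,>0}^{v,w,v',w'}=Z_J^{v,w,v',w'}\cap Z_{J,\ge0}$. We can now prove the main theorem.

**Theorem 3.3** ([H, 3.14]). *Let $w,w'\in W^J$ and $v,v'\in W$, with $v\le w$ and $v'\le w'$. If $v,v'\in W^J$, then*
$$Z_{J,>0}^{v,w,v',w'}=\{\,glz_J\psi(g')\mid g\in G_{v,w,>0},\ g'\in G_{v',w',>0},\ l\in L_{\ge0}\,\}.$$
*Otherwise $Z_{J,>0}^{v,w,v',w'}$ is empty.*

*Proof.* Apply 3.1 to a point $z\in Z_{J,\ge0}$ and to $\psi(z)$. By 1.4(c), we get
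$$z=glz_J\psi(g'),\qquad g\in G_{v,w,>0},\quad g'\in G_{v',w',>0},\quad l\in L,$$
for some $v,w,v',w'\in W^J$. Any point of this form lies in $Z_J^{v,w,v',w'}$. It therefore remains to show that a point $z$ of this form belongs to $Z_{J,\ge0}$ if and only if $l\in L_{\ge0}Z(L)$.

Let $u\in U^+_{v^{-1},>0}$ and $u'\in U^+_{v'^{-1},>0}$. By 3.2, $ug=atn$ and $u'g'=a't'n'$, where $a\in U^-_{w,>0}$, $a'\in U^-_{w',>0}$, $t,t'\in T_{>0}$ and $n,n'\in U_{P_J}$. Since $L$ normalizes $U_{P_J}$, 1.4(b) gives
$$uz\psi(u')=a\,(tlt')\,z_J\,\psi(a').$$
By 2.3, this point lies in $Z_{J,\ge0}$ if and only if $tlt'\in L_{\ge0}Z(L)$, that is, if and only if $l\in L_{\ge0}Z(L)$.

If $z\in Z_{J,\ge0}$, then $uz\psi(u')\in Z_{J,\ge0}$, so $l\in L_{\ge0}Z(L)$. If $l\in L_{\ge0}Z(L)$, then $uz\psi(u')\in Z_{J,\ge0}$ for all $u$ and $u'$. Letting $u,u'\to1$ gives $z\in Z_{J,\ge0}$. $\square$

**3.4.** We recall Lusztig's refinement of this partition. For Borel subgroups $B,B'$, write $\operatorname{pos}(B,B')=x$ if $(B,B')$ is conjugate to $(B^+,{}^{\dot x}B^+)$. For a parabolic subgroup $P$ with unipotent radical $U_P$, let $P^B$ be the Borel subgroup $(P\cap B)U_P$.

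Given $z=kz_Jk'$, put $P={}^kP_J$, $Q={}^{k'^{-1}}Q_J$ and $\gamma=kk'$. There are $y,y'\in W_J$, depending only on $z$, such that
$$\operatorname{pos}\bigl(P^{B^+},{}^\gamma(Q^{B^+})\bigr)=yw_0,\qquad\operatorname{pos}\bigl(P^{B^-},{}^\gamma(Q^{B^-})\bigr)=y'w_0.$$
Let $Z_J^{v,w,v',w';y,y'}$ be the subset of $Z_J^{v,w,v',w'}$ on which they take given values. Let $Z_{J,>0}^{v,w,v',w';y,y'}$ be its intersection with $Z_{J,\ge0}$.

We need two more known facts.

(a) $\mathcal R_{v,w,>0}$ is a connected component of $\mathcal R_{v,w}$ [R].

(b) Put $B_L^\pm=B^\pm\cap L$. For $x,x'\in W_J$, let
$$L^{x,x'}=(B_L^+\dot xB_L^+\cap B_L^-\dot x'B_L^-)/Z(L).$$
This is a manifold of dimension $e=\ell(x)+\ell(x')+|J|$ [FZ, Theorem 1.1]. Its intersection with $(L_{\rm ad})_{\ge0}$ is the image of $U^-_{x,>0}T_{>0}U^+_{x',>0}$, and it is parametrized bijectively by $\mathbf R^e_{>0}$ in the evident way [L, §2].

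The intersection in (b) is closed in $L^{x,x'}$ by 1.2. By invariance of domain, it is also open and its parametrization is a homeomorphism. So it is a semi-algebraic cell and a connected component of $L^{x,x'}$.

**Corollary 3.5** ([H, 3.16]). *The space $\overline{G_{>0}}$ is the disjoint union of the sets $Z_{J,>0}^{v,w,v',w';y,y'}$, taken over $J\subset I$, $y,y'\in W_J$, and $v,w,v',w'\in W^J$ with $v\le w$, $v'\le w'$. Each of them is a connected component of $Z_J^{v,w,v',w';y,y'}$ and a semi-algebraic cell isomorphic to $\mathbf R^d_{>0}$, where*
$$d=\ell(w)-\ell(v)+\ell(w')-\ell(v')+2\ell(w_0^J)-\ell(y)-\ell(y')+|J|.$$

*Proof.* The first assertion follows from 3.3. Let $z=glz_J\psi(g')$ with $g\in G_{v,w,>0}$, $g'\in G_{v',w',>0}$ and $l\in L$. Since $g\in B^+\dot wB^+\cap U^-\dot v$ and $v,w\in W^J$, we have $P^{B^\pm}={}^g(B_L^\pm U_{P_J})$. The same statement for $g'$, transformed by $\psi$, gives $Q^{B^\pm}={}^{\psi(g')^{-1}}(B_L^\pm U_{Q_J})$.

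Taking $\gamma=gl\psi(g')$, we see that the two relative positions in 3.4 are
$$\operatorname{pos}\bigl(B_L^\pm U_{P_J},\ {}^l(B_L^\pm U_{Q_J})\bigr).$$
For $l\in B_L^+\dot xB_L^+\cap B_L^-\dot x'B_L^-$, they equal $xw_0^Jw_0$ and $w_0^Jx'w_0$ respectively. Thus $z\in Z_J^{v,w,v',w';y,y'}$ if and only if the class of $l$ lies in $L^{x,x'}$, where $x=yw_0^J$ and $x'=w_0^Jy'$.

By 1.1(a), 1.3(a) and 1.4(b), the map $(g,l,g')\mapsto glz_J\psi(g')$ is therefore a semi-algebraic homeomorphism from
$$G_{v,w,>0}\times L^{x,x'}\times G_{v',w',>0}$$
onto the part of $Z_J^{v,w,v',w';y,y'}$ lying over the images of $\mathcal R_{v,w,>0}$ and $\mathcal R_{v',w',>0}$. This part is open and closed by 3.4(a). By 3.3, $Z_{J,>0}^{v,w,v',w';y,y'}$ is obtained by replacing the middle factor by $L^{x,x'}\cap(L_{\rm ad})_{\ge0}$. The result now follows from 1.3(a) and 3.4(b). $\square$

## References

[BH] H. Bao and X. He, *Acyclic matchings on Bruhat intervals and applications to total positivity*, arXiv:2401.15933.

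[BK] M. Brion and S. Kumar, *Frobenius splitting methods in geometry and representation theory*, Progr. Math. 231, Birkhäuser, 2005.

[DP] C. De Concini and C. Procesi, *Complete symmetric varieties*, Invariant theory (Montecatini, 1982), Lecture Notes in Math. 996, Springer, 1983, 1–44.

[EK] S. Evens and S. N. Karp, *The totally nonnegative wonderful compactification of $G$ is a ball*, arXiv:2610.32745.

[FZ] S. Fomin and A. Zelevinsky, *Double Bruhat cells and total positivity*, J. Amer. Math. Soc. 12 (1999), 335–380.

[H] X. He, *Total positivity in the De Concini–Procesi compactification*, Represent. Theory 8 (2004), 52–71; arXiv:math/0310031.

[HX] X. He and K. Xie, *Regularity of totally nonnegative wonderful compactification*, arXiv:2610.16332.

[L] G. Lusztig, *Total positivity in reductive groups*, Lie theory and geometry, Progr. Math. 123, Birkhäuser, 1994, 531–568.

[MR] B. R. Marsh and K. Rietsch, *Parametrizations of flag varieties*, Represent. Theory 8 (2004), 212–242; arXiv:math/0307017.

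[R] K. Rietsch, *An algebraic cell decomposition of the nonnegative part of a flag variety*, J. Algebra 213 (1999), 144–154.
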